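\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\mc}{\mathcal}
\newcommand{\Ns}{N_0^{\textup{s}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Simple and well separated zeros of the zeta function]{More than $2/3$ of the zeros of the Riemann zeta function are simple and well separated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using the Riemann hypothesis for Dirichlet $L$-functions, a proof of which has recently been announced, we show that the mean multiplicity of the zeros of the Riemann zeta function is at most $1.294$. The previous bound under the same hypothesis was $1.3155$. More generally, for $0\leq\delta\leq1/6$, the number of zeros within $\delta$ mean spacings of a zero is at most $1.294+1.4\delta^2$ on average. It follows that more than $67.74\%$ of the zeros are simple, on the critical line, and more than a seventh of the mean spacing away from every other zero. More than $2/3$ of the zeros have this property with a sixth in place of a seventh. The proof rests on a pointwise inequality for two neighbouring zeros, which extends a test for multiple zeros due to Xu.
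\end{abstract}

\maketitle

\section{Introduction}

The non-trivial zeros $\rho=\beta+i\gamma$ of the Riemann zeta function are expected to be simple and to repel one another. Let $m_\rho$ be the multiplicity of $\rho$. Sums over zeros are always taken with multiplicity. Among the $N(T)\sim\frac{T}{2\pi}\log T$ zeros with $0<\gamma\leq T$, let $\Ns(T)$ be the number that are simple and on the critical line, and let $N_d(T)$ be the number of distinct ones. For $\delta\geq0$ put
$$
N^*(T,\delta):=\sum_{\substack{0<\gamma,\gamma'\leq T\\ |\gamma-\gamma'|\leq 2\pi\delta/\log T}}1 .
$$
On the Riemann hypothesis (RH) we have $N^*(T,0)=\sum_{0<\gamma\leq T}m_\rho$, so $N^*(T,0)/N(T)$ is the mean multiplicity. If it is asymptotically at most $C$, then a proportion at least $2-C$ of the zeros are simple, and at least $(3-C)/2$ are distinct.

Assuming RH, Montgomery \cite{Mo73} obtained $C=4/3$, and Montgomery and Taylor \cite{Mo75} lowered this to $C_{\mathrm{MT}}=1.32749\ldots$. To our knowledge the best values so far are those found by Chirre, Gon\c{c}alves and de Laat \cite{CGL20} with semidefinite programming, namely $1.3208$ on RH and $1.3155$ on GRH. Here GRH is the statement that no Dirichlet $L$-function vanishes in $\re(s)>1/2$. For $\delta>0$, Carneiro, Chandee, Littmann and Milinovich \cite{CCLM} studied the bounds for $N^*(T,\delta)/N(T)$ that come from band-limited majorants. These are never smaller than $C_{\mathrm{MT}}$.

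A second approach counts simple zeros directly, through the values of $\zeta'(\rho)$. In this way Conrey, Ghosh and Gonek \cite{CGG98} reached the proportion $19/27$, which Bui and Heath-Brown \cite{BHB13} showed to follow from RH alone. Xu \cite{Xu26} recently combined the two approaches. He proved on RH that at least $71.27\%$ of the zeros are simple and at least $85.36\%$ are distinct. Bounds of this kind do not by themselves control the mean multiplicity or the distance between zeros.

In August 2026 an argument found by Claude and verified by Alp\"oge and Furman \cite{AF26} gave, with no hypothesis,
\begin{equation}\label{Eq:Source}
\liminf_{T\to\infty}\frac{\Ns(T)}{N(T)}\geq 0.67250\ldots,\qquad
\liminf_{T\to\infty}\frac{N_d(T)}{N(T)}\geq 0.83625\ldots,
\end{equation}
the two constants being $2-C_{\mathrm{MT}}$ and $(3-C_{\mathrm{MT}})/2$. Lamzouri \cite[Theorem 1.1]{Lam26} derived \eqref{Eq:Source} from a Hilbert space inequality. He also obtained $88.76\%$ for the zeros that are simple or critical, and $83.62\%$ for the average of the proportions of simple and of critical zeros. Knausg{\aa}rd \cite{Kna26} then raised the constants in \eqref{Eq:Source} to $0.6735$ and $0.839$. Since then a proof of GRH has been announced; see \cite{AC26,Liu26} for written accounts. We use only the statement of GRH, and we display it as a hypothesis so that the dependence is visible.

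Our purpose is to strengthen Lamzouri's theorem in two ways. We lower the bound for the mean multiplicity, and we replace ``simple'' and ``distinct'' by separation on the scale of the mean spacing. Let $\Ns(T,\delta)$ count the simple critical zeros with $0<\gamma\leq T$ such that $|\gamma-\gamma'|>2\pi\delta/\log T$ for every other zero $\rho'$. Let $N_d(T,\delta)$ be the largest size of a set of zeros with $0<\gamma\leq T$ whose ordinates are pairwise more than $2\pi\delta/\log T$ apart.

\begin{thm}\label{Thm:Main}
Assume GRH, and let $0\leq\delta\leq1/6$. Then
\begin{equation}\label{Eq:Main}
\limsup_{T\to\infty}\frac{N^*(T,\delta)}{N(T)}\leq 1.294+1.4\,\delta^2 .
\end{equation}
Consequently
\begin{equation}\label{Eq:Cor}
\liminf_{T\to\infty}\frac{\Ns(T,\delta)}{N(T)}\geq 0.706-1.4\,\delta^2,
\quad
\liminf_{T\to\infty}\frac{N_d(T,\delta)}{N(T)}\geq 0.853-0.7\,\delta^2 .
\end{equation}
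In particular, the mean multiplicity of the zeros is asymptotically at most $1.294$.
\end{thm}

For $\delta=1/7$ the bounds in \eqref{Eq:Cor} exceed $0.6774$ and $0.8387$, so both are still larger than those in \eqref{Eq:Source}. For $\delta=1/6$ they exceed $2/3$ and $5/6$. Lamzouri's other two proportions are now $100\%$, by GRH itself, and at least $85.3\%$.

\begin{rem}
At $\delta=0$ the new assertion is \eqref{Eq:Main}. The bounds \eqref{Eq:Cor} are then slightly weaker than Xu's, and we do not improve his records for zeros that are only required to be simple or distinct. We also remain far from the value $1+O(\delta^3)$ that the pair correlation conjecture predicts for the left side of \eqref{Eq:Main}.
\end{rem}

The work closest to ours is \cite{Xu26}. At a multiple zero the mollified derivative of $\zeta$ vanishes, and the explicit formula forces a sum over primes to be large. The idea of placing both facts inside one square and averaging over the zeros is Xu's. We add two things. First, if the prime sum is given weight at least $\sqrt2-1$, then the square is essentially at least $m_\rho-1$, so its average bounds the mean multiplicity. Second, the test extends to two different zeros $\delta$ mean spacings apart. Treating each zero separately would lose a term of order $\delta$. We apply quadrature formulas to the two zeros together, and lose only a term of order $\delta^2$. An inequality on the graph of close pairs then handles clusters of every size.

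\section{The key proposition}

Throughout we put
$$
\kappa:=\frac23,\qquad \tau:=0.46,\qquad \lambda:=0.148,\qquad K(x):=\left(\frac{\sin(x/2)}{x/2}\right)^2 .
$$
Zeros will be rescaled to have mean spacing $2\pi$. Given smooth functions $Y,F:\R\to\C$, we write
$$
Y_j:=\Big(i\frac{d}{dx}-\kappa\Big)^jY,\qquad F_j:=\Big(i\frac{d}{dx}-\kappa\Big)^jF,
$$
and we define
\begin{equation}\label{Eq:UVE}
U:=1-\tau-\frac\kappa2-\frac{Y_1}2+\tau F,\qquad V:=-\frac{Y_3}6+\frac{\tau F_2}2,\qquad E:=\lambda U+V .
\end{equation}

In the application, $1-Y$ is the product of $\zeta$ with a mollifier, and $1+\re F$ is essentially the sum of the translates of $K$ by the zeros. At a zero of multiplicity $m\geq2$ we then have $Y_1=-\kappa$ and $\re F\geq m-1$. Hence
$$
|U|^2\geq\big(1+\tau(m-2)\big)^2\geq m-1 .
$$
The following proposition is a version of this inequality for points that need not coincide.

\begin{pro}\label{Pro:Key}
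Let $0\leq H\leq\pi/6$ and $0\leq\eps<1/2$, and let $\mc Z$ be a finite multiset of real numbers. Suppose that $1-Y$ vanishes at each point of $\mc Z$ to an order at least equal to its multiplicity. Suppose also that
\begin{equation}\label{Eq:Hyp}
\re F(x)\geq(1-\eps)\sum_{\substack{z\in\mc Z\\|z-x|\leq\pi/2}}K(x-z)-1-\eps
\end{equation}
for all $x$ in the convex hull of $\mc Z$. Put
$$
Z(x):=\int_{-H}^H|u|\left(\frac{|Y_5(x+u)|}6+\frac{\tau|F_4(x+u)|}2\right)du
$$
and
$$
W:=|U|+\frac{H^2}{1-\lambda H^2}\big(|E|+Z\big).
$$
Then
\begin{equation}\label{Eq:Key}
\sum_{\substack{z,z'\in\mc Z\\|z-z'|\leq2H}}1\leq\sum_{z\in\mc Z}1+\frac1{(1-2\eps)^2}\sum_{z\in\mc Z}W(z)^2 .
\end{equation}
\end{pro}

\begin{proof}
Form a graph whose vertices are the members of $\mc Z$, repeated according to multiplicity. Join two different vertices when their distance is at most $2H$, and let $d(z)$ be the degree of $z$. We shall prove that every edge $\{z,z'\}$ satisfies
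\begin{equation}\label{Eq:Edge}
\big(W(z)+W(z')\big)^2\geq2(1-2\eps)^2\big(d(z)+d(z')\big).
\end{equation}
This suffices, because the Cauchy--Schwarz inequality gives
$$
\sum_{z\in\mc Z}W(z)^2\geq\sum_{\{z,z'\}}\left(\frac{W(z)^2}{d(z)}+\frac{W(z')^2}{d(z')}\right)
\geq\sum_{\{z,z'\}}\frac{(W(z)+W(z'))^2}{d(z)+d(z')},
$$
where the last two sums run over the edges, and the left side of \eqref{Eq:Key} is the number of vertices plus twice the number of edges.

Fix an edge. After a translation its endpoints are $\pm h$, with $0\leq h\leq H$. Suppose first that $h>0$. For a smooth function $u$ write $\mc M(u)=\frac12(u(h)+u(-h))$, and put $y=h-|x|$. Repeated integration by parts gives
\begin{align}
\frac{u(h)-u(-h)}{2h}&=\mc M(u')-\frac{h^2}3\mc M(u''')+\int_{-h}^hk_5(x)u^{(5)}(x)\,dx,\label{Eq:Quad1}\\
u(0)&=\mc M(u)-\frac{h^2}2\mc M(u'')+\int_{-h}^hk_4(x)u^{(4)}(x)\,dx,\label{Eq:Quad2}
\end{align}
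where
$$
k_5(x)=\frac{h^2y}6-\frac{y^3}{12}+\frac{y^4}{48h},\qquad k_4(x)=\frac{h^2y}4-\frac{y^3}{12}.
$$
Note that $0\leq k_5\leq h^2y/6$ and $0\leq k_4\leq h^2y/4$.

Put $\ell(A):=\mc M(e^{i\kappa x}A)$. The $j$-th derivative of $e^{i\kappa x}Y$ is $(-i)^je^{i\kappa x}Y_j$, and similarly for $F$. Apply \eqref{Eq:Quad1} to $e^{i\kappa x}Y$, using $Y(\pm h)=1$, and apply \eqref{Eq:Quad2} to $e^{i\kappa x}F$. This yields
\begin{align*}
\ell(Y_1)+\frac{h^2}3\ell(Y_3)&=-\frac{\sin\kappa h}h-\int_{-h}^hk_5(x)e^{i\kappa x}Y_5(x)\,dx,\\
\ell(F)+\frac{h^2}2\ell(F_2)&=F(0)-\int_{-h}^hk_4(x)e^{i\kappa x}F_4(x)\,dx .
\end{align*}
Split each integral at $0$, and compare each half with the value of $Z$ at the adjacent endpoint. We obtain
\begin{equation}\label{Eq:Identity}
\ell(U+h^2V)=\Big(1-\tau-\frac\kappa2\Big)\cos\kappa h+\frac{\sin\kappa h}{2h}+\tau F(0)+\vartheta,
\end{equation}
with $|\vartheta|\leq h^2\mc M(Z)$. If $h=0$, then $1-Y$ has a multiple zero at $0$, so $Y_1(0)=-\kappa$. Hence \eqref{Eq:Identity} holds in this case too, with $(\sin\kappa h)/h$ read as $\kappa$.

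Among the remaining vertices, let $n_2$ be adjacent to both endpoints and $n_1$ to exactly one. Thus
\begin{equation}\label{Eq:Degrees}
d(z)+d(z')=2+2n_2+n_1 .
\end{equation}
Vertices of the first kind lie in $[-\pi/3,\pi/3]$, where $K\geq9/\pi^2$. Those of the second kind lie in $[-\pi/2,\pi/2]$, where $K\geq8/\pi^2$. Put $S=(9n_2+8n_1)/\pi^2$. Since $K(\pm h)\geq1-h^2/12$, the hypothesis \eqref{Eq:Hyp} gives
$$
\re F(0)\geq1-\frac{h^2}6+(1-\eps)S-3\eps .
$$
We also have
$$
\Big(1-\tau-\frac\kappa2\Big)\frac{\kappa^2}2+\frac{\kappa^3}{12}+\frac\tau6=0.1472\ldots<\lambda .
$$
Using $\cos v\geq1-v^2/2$ and $\sin v\geq v-v^3/6$ for $v\geq0$, we deduce from \eqref{Eq:Identity} that
$$
|\ell(U+h^2V)|+h^2\mc M(Z)\geq1-\lambda h^2+(1-\eps)\tau S-3\tau\eps .
$$
Now $U+h^2V=(1-\lambda h^2)U+h^2E$ and $0.95<1-\lambda h^2\leq1$. Dividing by $1-\lambda h^2$ and using $h\leq H$, we get
\begin{equation}\label{Eq:Average}
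\mc M(W)\geq1+(1-\eps)\tau S-2\eps\geq(1-2\eps)(1+\tau S).
\end{equation}

Finally, the function $v\mapsto(1+v)^2-1$ is superadditive on $[0,\infty)$. It exceeds $1$ at $9\tau/\pi^2=0.419\ldots$, and it exceeds $1/2$ at $8\tau/\pi^2=0.372\ldots$. Therefore
$$
(1+\tau S)^2\geq1+n_2+\frac{n_1}2 .
$$
Together with \eqref{Eq:Degrees} and \eqref{Eq:Average}, this proves \eqref{Eq:Edge}.
\end{proof}

\section{Proof of Theorem \ref{Thm:Main}}

We assume GRH throughout this section. Put $L=\log T$, $e(x)=e^{2\pi ix}$, and
$$
M_P(s):=\sum_{n\geq1}\frac{\mu(n)}{n^s}P\Big(\frac{\log n}L\Big),\qquad
J_Q(s):=-\frac1L\sum_{n\geq1}\frac{\Lambda(n)}{n^s}Q\Big(\frac{\log n}L\Big).
$$
Here $P\in C_c^\infty((-\infty,1/2))$ and $Q\in C_c^\infty((-\infty,1))$ may be complex valued. We consider finite linear combinations $A$ of three types of functions. To each we attach a number $c_A$ and a function $\varphi_A(a,b)$ on $[0,1]^2$ as follows, and we extend this by linearity.
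\begin{enumerate}
\item[(i)] If $A=1$, then $c_A=1$ and $\varphi_A=0$.
\item[(ii)] If $A=J_Q$, then $c_A=0$ and $\varphi_A(a,b)=Q(a+b)$.
\item[(iii)] If $A(s)=M_P(s)(-L)^{-j}\zeta^{(j)}(s+\alpha/L)$ with $j\geq0$ and $\alpha\in\C$, put $\Gamma(a,b)=P(a)b^je^{-\alpha b}$. Then $c_A=\Gamma(0,0)$ and $\varphi_A=\partial_a\Gamma-\partial_b\Gamma$.
\end{enumerate}
This class is stable under two operations that we shall need. Applying $-L^{-1}\frac d{ds}-\kappa$ multiplies $c_A$ by $-\kappa$ and $\varphi_A$ by $a+b-\kappa$. Replacing $s$ by $s+iu/L$ preserves $c_A$ and multiplies $\varphi_A$ by $e^{-iu(a+b)}$. With all integrals taken over $[0,1]$, define
\begin{align}\label{Eq:Form}
\langle A,B\rangle:={}&c_A\overline{c_B}+\iint\big(c_A\overline{\varphi_B}+\varphi_A\overline{c_B}+\varphi_A\overline{\varphi_B}\big)\,da\,db\nonumber\\
&+\int\Big(\int\varphi_A\,da\Big)\Big(\int\overline{\varphi_B}\,da\Big)db
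-\int\Big(\int\varphi_A\,db\Big)\Big(\int\overline{\varphi_B}\,db\Big)da .
\end{align}

\begin{lem}\label{Lem:Moments}
For $A$ and $B$ as above we have
$$
\sum_{T<\gamma\leq2T}A(\rho)\overline{B(\rho)}=\big(\langle A,B\rangle+o(1)\big)\frac{TL}{2\pi}.
$$
This holds uniformly when $A$ and $B$ are translated by $iu/L$ with $u$ real and bounded.
\end{lem}

\begin{rem}
Lemma \ref{Lem:Moments} puts into one formula mean values of the kind computed in \cite{CGG98,BHB13} and \cite{Xu26}. We include a proof because we need translates and higher derivatives in the mixed moments. It follows the method of \cite{CGG98}, with the smooth weights separated by Fourier inversion as in \cite[Appendix D]{GT10}. As a check, let $P$ tend to $1-a-2a^2$ on $[0,1/2]$ and $Q$ to $1-a$ on $[0,1]$. Then \eqref{Eq:Form} gives $\zeta'M_P/L$ the mean $19/24$, the variance $19/72$, and the covariance $203/1920$ with $-J_Q$. These are the values recorded in \cite[Section 1]{Xu26}.
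\end{rem}

In the next two proofs $c=1+\eta$, where $\eta>0$ is fixed and small in terms of the supports of the weights. On any fixed vertical line we can write
\begin{equation}\label{Eq:Fourier}
P(a)=\int\widetilde P(w)e^{-wa}\,dw,
\end{equation}
where $\widetilde P$ decays faster than any power of $|w|$, and similarly for $Q$. The arithmetic input is the following.

\begin{lem}\label{Lem:Twist}
Fix $P$ and $C\geq1$. Let $|\beta|\leq C$, and let $\alpha_1,\alpha_2,z_1,z_2$ have real parts in $[-C,C]$ and moduli at most $\Delta$, where $\Delta\geq2$. Put
$$
G(s)=\prod_{j=1}^2\frac{\zeta(s+\alpha_j/L)}{\zeta(s+z_j/L)},\qquad g(x)=\prod_{j=1}^2\frac{x+z_j}{x+\alpha_j}.
$$
Then, with \eqref{Eq:Fourier} taken on the line $\re(w)=3C+2$,
$$
\frac1{iT}\int_{c+iT}^{c+2iT}G(s)\zeta\Big(1-s+\frac\beta L\Big)M_P(1-s)\,ds
=\int\widetilde P(w)\mc R(w)\,dw+O\Big(\frac{\Delta^{O(1)}}L\Big),
$$
where
$$
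\mc R(w)=\frac1{2\pi i}\oint\frac{e^{x-\beta}\,g(x)\,(w-\beta)}{g(w)\,(x-\beta)(w-x)}\,dx,
$$
and the contour encloses $\beta,-\alpha_1,-\alpha_2$ but not $w$.
\end{lem}

\begin{proof}
Choose $0<\theta<1/2$ such that $P$ vanishes on $[\theta,\infty)$. The claim is trivial for $\Delta\geq T$, so assume $\Delta<T$. Replacing $s$ by $s+\beta/L$ adds $\beta$ to each $\alpha_j$ and $z_j$, and replaces $P(a)$ by $P(a)e^{\beta a}$. Moving the path back changes the integral by $O(T^{1/2+\theta+O(\eta)})$. We may therefore suppose that $\beta=0$, that the real parts of the $\alpha_j,z_j$ lie in $[-2C,2C]$, and that $\re(w)\geq2C+2$.

Write $\zeta(1-s)=\chi(1-s)\zeta(s)$ and
$$
D(s):=\zeta(s)G(s)=\sum_{m\geq1}\frac{f(m)}{m^s}=\prod_pD_p(s).
$$
For large $T$ we have $f(m)\ll m^{\eta/2}$. Gonek's stationary phase lemma (\cite{Gon84}, see also \cite{CGG98}) states that, for $r>0$ and $X\geq2$,
$$
\frac1{2\pi i}\int_{c+i}^{c+iX}\frac{\chi(1-s)}{r^s}\,ds=e(-r)\mathbf 1_{r\leq X/2\pi}
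+O\left(\frac{X^{c-1/2}}{r^c}+\frac{r^{-c}X^{c+1/2}}{|X-2\pi r|+X^{1/2}}\right).
$$
We apply this with $r=m/k$ and sum over $m$ and $k$. The left side in the lemma becomes
\begin{equation}\label{Eq:Additive}
\frac{2\pi}T\sum_k\frac{\mu(k)}kP\Big(\frac{\log k}L\Big)\sum_{kT/2\pi<m\leq kT/\pi}f(m)e\Big(-\frac mk\Big)+O\big(T^{\theta-1/2+O(\eta)}\big).
\end{equation}

For squarefree $k$ put $d=(m,k)$, $m=dn$ and $k=dq$. Then $(n,q)=1$ and
$$
e\Big(-\frac mk\Big)=\frac1{\phi(q)}\sum_{\psi\bmod q}\mathfrak g(\overline\psi)\psi(-n),
$$
where the Gauss sums satisfy $|\mathfrak g(\overline\psi)|\leq\sqrt q$. The series $\sum_nf(dn)\psi(n)n^{-s}$ is a quotient of products of translates of $L(s,\psi)$, times a finite Euler product over $p\mid d$. For non-principal $\psi$, GRH shows that it is holomorphic and $O((T+|s|)^\eta)$ in $\re(s)\geq1/2+\eta$. By Perron's formula the corresponding sum over $n$ is $O((kT)^{1/2+O(\eta)})$. So the non-principal characters contribute $O(T^{\theta-1/2+O(\eta)})$ to \eqref{Eq:Additive}.

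The principal character replaces $e(-m/k)$ by $\mu(q)/\phi(q)$. The resulting Dirichlet series in $m$ is $D(s)\prod_{p\mid k}b_p(s)$, where
$$
b_p(s)=1-\frac p{(p-1)D_p(s)} .
$$
We use Perron's formula again and move the path to $\re(s)=1/2+\eta$. With the same error term as before, \eqref{Eq:Additive} equals
\begin{equation}\label{Eq:Residue}
\int\frac{\widetilde P(w)}{2\pi iL}\oint D(s)\,e^x\,\frac{2^s-1}{(2\pi)^{s-1}s}\prod_p\Big(1-\frac{b_p(s)}{p^{(w-x)/L}}\Big)\,dx\,dw .
\end{equation}
Here $s=1+x/L$, and $x$ runs over a rectangle of height $O(\Delta)$ with vertical sides $\re(x)=\pm(2C+1)$. The rectangle encloses $0,-\alpha_1,-\alpha_2$ and stays at distance at least $1$ from them.

Since $b_p(s)=f(p)p^{-s}-p^{-1}+O(p^{-3/2})$, the product in \eqref{Eq:Residue} converges absolutely and equals
$$
\frac{\zeta(1+(w-x)/L)}{D(1+w/L)}\,\Theta .
$$
The factor $\Theta$ is an Euler product. It is holomorphic and bounded as long as $x/L$, $w/L$, $\alpha_j/L$ and $z_j/L$ have real parts in $[-1/100,1/100]$. When all these variables vanish we have $D_p(1)=(1-1/p)^{-1}$ and $b_p(1)=0$, so $\Theta=1$. Hence $\Theta=1+O((\Delta+|w|)/L)$.

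If $\Delta+|w|\leq L^{1/2}$, we insert $\zeta(1+v)=v^{-1}(1+O(|v|))$ in every zeta factor. The contour integral in \eqref{Eq:Residue}, divided by $2\pi iL$, is then
$$
\mc R(w)+O\big((\Delta+|w|)^{O(1)}/L\big).
$$
If $\Delta+|w|>L^{1/2}$ the same estimate is trivial, because both quantities are $\ll(L+\Delta+|w|)^{O(1)}$. Integrating against $\widetilde P$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lem:Moments}]
For $j=0,1$ put
$$
I_j(A,B):=\frac1{iT}\int_{c+iT}^{c+2iT}\Big(\frac{\zeta'(s)}{L\zeta(s)}\Big)^jA(s)B(1-s)\,ds .
$$
We claim that, as $T\to\infty$,
\begin{align}
I_0(A,B)&\to c_Ac_B+\iint\varphi_A\varphi_B\,da\,db,\label{Eq:I0}\\
I_1(A,B)&\to\iint\varphi_B(a,b)\Big(c_A+\int_0^a\varphi_A(a',b)\,da'-\int_0^b\varphi_A(a,b')\,db'\Big)da\,db.\label{Eq:I1}
\end{align}

Suppose first that $B$ is of type (i) or (ii). Then $B$ is a Dirichlet polynomial of length $T^\nu$ with $\nu<1$. We integrate term by term, and the off-diagonal terms contribute $O(T^{\nu-1+O(\eta)})$. The first Dirichlet coefficient of $A$ is $c_A$, which settles the case $B=1$.

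For $B=J_Q$, higher prime powers contribute $O(1/L)$ to the diagonal. At a prime $p=e^{xL}\leq T$ the coefficient of $A$ is $-\int_0^x\varphi_A(a,x-a)\,da$, and that of $A\zeta'/(L\zeta)$ is $-xc_A$. The prime number theorem now gives \eqref{Eq:I0}, and $I_1\to c_A\iint\varphi_B$. This agrees with \eqref{Eq:I1}, where the last two terms cancel because each has the value $\iint\varphi_A(a,b)\int_{a+b}^1Q(x)\,dx\,da\,db$ before its sign is taken into account.

Now let $B$ be of type (iii). By Cauchy's formula we may take $B(s)=\zeta(s+\beta/L)M_P(s)$ with $\beta$ bounded. Consider
$$
R_{\alpha,z}(s)=\frac{\zeta(s+\alpha/L)}{\zeta(s+z/L)},\qquad\text{with } c_R=1,\quad\varphi_R(a,b)=(\alpha-z)e^{-za-\alpha b}.
$$
Type (i) is $R_{z,z}$. Type (ii) is the integral of $\widetilde Q(z)\,\partial_\alpha R_{\alpha,z}|_{\alpha=z}$ over $\re(z)=1$. Type (iii) is the integral of $\widetilde P(z)(-\partial_\alpha)^jR_{\alpha,z}$ over the same line, for the relevant $P$. In each case $c_A$ and $\varphi_A$ arise from $c_R$ and $\varphi_R$ by the same operations. It is therefore enough to treat $A=R_{\alpha,z}$ with the error term of Lemma \ref{Lem:Twist}, which permits these operations.

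Put
$$
\mc E(v)=\int_0^1e^{-vb}\,db,\qquad \mc E_2=\iint_{0<b'<b<1}e^{-\alpha b'-\beta b}\,db'\,db,
$$
so that $\mc E(\alpha+\beta)=\mc E(\beta)-\alpha\mc E_2$. We apply Lemma \ref{Lem:Twist} with $\alpha_1=\alpha$, $z_1=z$ and $z_2=0$. Its left side equals $I_0$ at $\alpha_2=0$, and its derivative in $\alpha_2$ at that point equals $I_1$. Computing residues, we find that at $\alpha_2=0$
$$
\mc R(w)=1+\frac{(\alpha-z)(\beta-w)}{z+w}\,\mc E(\alpha+\beta)
$$
and
\begin{align*}
\partial_{\alpha_2}\mc R(w)&=\frac{(\beta-w)(w+\alpha)}{w(z+w)}\big(\mc E(\beta)-(\alpha-z)\mc E_2\big)\\
&=(\beta-w)\left(\frac{\mc E(\beta)}w+\frac{(\alpha-z)\mc E(\alpha+\beta)}{w(z+w)}-\frac{(\alpha-z)\mc E_2}{z+w}\right).
\end{align*}
These are the right sides of \eqref{Eq:I0} and \eqref{Eq:I1} for the pair $R_{\alpha,z},R_{\beta,w}$, with $a$ running over $[0,\infty)$. Integration against $\widetilde P(w)$ turns the data of $R_{\beta,w}$ into $c_B$ and $\varphi_B$. Since $\varphi_B$ vanishes for $a\geq1/2$, the claim follows.

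We now pass to the zeros. Put $B^*(s)=\overline{B(\overline s)}$, so that $\overline{B(\rho)}=B^*(1-\rho)$. By the convexity bound for $\zeta$ and trivial bounds for the Dirichlet polynomials, there is a $\nu<1$ such that
$$
A(s)B^*(1-s)\ll T^{\nu+O(\eta)}\qquad(1-c\leq\re(s)\leq c,\ \operatorname{Im}(s)\asymp T).
$$
Integrate $\frac{\zeta'}\zeta(s)A(s)B^*(1-s)$ around the rectangle with vertical sides $\re(s)=c$ and $\re(s)=1-c$. Choose its horizontal sides within distance $1$ of the heights $T$ and $2T$, so that $\zeta'/\zeta\ll L^2$ on them. On the left side use
$$
\frac{\zeta'}\zeta(s)=\frac{\chi'}\chi(s)-\frac{\zeta'}\zeta(1-s),
$$
and move the term containing $\chi'/\chi$ to the critical line, where $-\chi'/\chi=L+O(1)$. The path in $I_0$ may also be moved to the critical line, so \eqref{Eq:I0} shows that $A$ and $B$ have bounded mean square there. We conclude that
$$
\frac{2\pi}{TL}\sum_{T<\gamma\leq2T}A(\rho)\overline{B(\rho)}=I_0(A,B^*)+I_1(A,B^*)+\overline{I_1(B,A^*)}+o(1).
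$$
By \eqref{Eq:I0} and \eqref{Eq:I1} the right side tends to \eqref{Eq:Form}. A bounded translation keeps the supports of the weights fixed, and keeps their derivatives and the shifts bounded. All the estimates are therefore uniform in it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Put $H=\pi\delta$ and fix $0<\eps<1/2$. Choose $P\in C_c^\infty((-\infty,1/2))$ with $P(0)=1$, such that $-P'(a)$ is within $\eps$ of $8a\mathbf 1_{[0,1/2]}(a)$ in $L^2([0,1])$. Choose an even real function $\omega\in C_c^\infty((-1/2,1/2))$, and put
$$
Q=2\,\omega*\omega,\qquad r(x)=\Big(\int_\R\omega(u)e^{iux}\,du\Big)^2\geq0 .
$$
We take $\omega$ so close to $\mathbf 1_{[-1/2,1/2]}$ in $L^2$ that $|Q(x)-2(1-x)|\leq\eps$ on $[0,1]$ and $r\geq(1-\eps)K$ on $[-\pi/2,\pi/2]$.

Let $\mc Z$ be the multiset $\{\gamma L:T<\gamma\leq2T\}$, and define
$$
Y(x)=1-(\zeta M_P)\Big(\frac12+\frac{ix}L\Big),\qquad F(x)=J_Q\Big(\frac12+\frac{ix}L\Big).
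$$
By RH, $1-Y$ vanishes on $\mc Z$ to the required orders. The Guinand--Weil explicit formula \cite[Lemma 1]{GG07} and Stirling's formula give
$$
\sum_\gamma r\big((\gamma-t)L\big)=\frac{Q(0)}2+\re J_Q\Big(\frac12+it\Big)+o(1),
$$
uniformly for $T\leq t\leq2T$. Since $r\geq0$ and $Q(0)/2\leq1+\eps/2$, the hypothesis \eqref{Eq:Hyp} holds for large $T$. So Proposition \ref{Pro:Key} applies.

It remains to estimate the mean square of $W$ on $\mc Z$. With $s=1/2+ix/L$ we have $i\frac d{dx}=-L^{-1}\frac d{ds}$. Hence Lemma \ref{Lem:Moments} applies to all the $Y_j$ and $F_j$, and each of them has $c_A=0$. As $\eps\to0$, their functions $\varphi_A$ converge in $L^2([0,1]^2)$ to
\begin{equation}\label{Eq:Limits}
8a\,\mathbf 1_{a\leq1/2}\,\Big(a+b-\frac23\Big)^j\qquad\text{and}\qquad 2(1-a-b)\,\mathbf 1_{a+b\leq1}\,\Big(a+b-\frac23\Big)^j
\end{equation}
respectively. The form \eqref{Eq:Form} is continuous in $L^2$. We may therefore let $T\to\infty$ and then $\eps\to0$, and compute with \eqref{Eq:Limits}. Write $\|A\|^2=\langle A,A\rangle$.

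The inner products that we need are integrals of polynomials. Their values are as follows, with decimals correct to within $10^{-6}$.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccc}
 &1&Y_1&Y_3&F&F_2\\ \hline
1&1&1/6&113/2160&1/3&7/270\\
Y_1&&1/3&0.100154&-107/720&-0.014049\\
Y_3&&&0.042222&-0.028197&-0.002337\\
F&&&&1/3&1/27\\
F_2&&&&&0.007819
\end{array}
$$
Substituting in \eqref{Eq:UVE}, we get
$$
\|U\|^2=\frac5{12}-\frac{413}{720}\tau+\frac23\tau^2=0.293872\ldots,
$$
together with $\langle U,V\rangle<0.01548$ and $\|V\|^2<0.00177$. Thus $\|E\|^2<0.0128$, and
\begin{equation}\label{Eq:Norms}
\|U\|<0.5422,\qquad\|E\|<0.1132 .
\end{equation}

To bound $Z$ we need translates of $Y_5$ and $F_4$, and translation does not change $|\varphi_A|$. Let $c_A=0$. If $\varphi_A$ is supported in $a\leq1/2$, then \eqref{Eq:Form} and the Cauchy--Schwarz inequality give $\|A\|^2\leq\frac32\iint|\varphi_A|^2$. If $\varphi_A$ is symmetric in $a$ and $b$, then $\|A\|^2=\iint|\varphi_A|^2$. Now
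\begin{align*}
\frac32\int_0^{1/2}\!\!\int_0^164a^2\Big(a+b-\frac23\Big)^{10}db\,da&=0.0158\ldots<0.127^2,\\
\int_0^14x(1-x)^2\Big(x-\frac23\Big)^8dx&=0.00059\ldots<0.025^2 .
\end{align*}
By Minkowski's inequality, the limiting root mean square of $Z$ on $\mc Z$ is at most
$$
\Big(\frac{0.127}6+0.23\cdot0.025\Big)H^2\leq0.027H^2 .
$$
Combining this with \eqref{Eq:Norms} and $H^2<0.2742$, we see that the limiting root mean square of $W$ is at most
$$
0.5422+\frac{0.1132+0.027H^2}{1-0.148H^2}\,H^2\leq0.5422+0.1258H^2 .
$$
The square of the right side is at most $0.294+0.141H^2\leq0.294+1.4\delta^2$. Proposition \ref{Pro:Key} therefore gives
$$
\sum_{\substack{T<\gamma,\gamma'\leq2T\\|\gamma-\gamma'|\leq2\pi\delta/\log T}}1\leq\big(1.294+1.4\delta^2+o(1)\big)\big(N(2T)-N(T)\big).
$$

We apply this with $T/2,T/4,\ldots$ in place of $T$, down to height $\sqrt T$, and add. The permitted distance only increases as the height decreases. Each unit interval contains $O(\log T)$ ordinates. So the pairs that straddle two ranges, and those below the last range, number $O(\sqrt T\log^2T)$. This proves \eqref{Eq:Main}.

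Finally, join two of the $N(T)$ zeros when their ordinates are at most $2\pi\delta/\log T$ apart. The resulting graph has $\frac12(N^*(T,\delta)-N(T))$ edges. Its isolated vertices are counted by $\Ns(T,\delta)$, with $O(\log T)$ possible exceptions near height $T$. Deleting one endpoint of each edge leaves a set of the kind counted by $N_d(T,\delta)$. Hence
$$
\Ns(T,\delta)\geq2N(T)-N^*(T,\delta)-O(\log T),\qquad
N_d(T,\delta)\geq\frac{3N(T)-N^*(T,\delta)}2,
$$
and \eqref{Eq:Cor} follows from \eqref{Eq:Main}.
\end{proof}

\end{document}
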